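\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\va}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ol}{\overline}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sl}{\mathcal{S}_{\mathrm{line}}}
\newcommand{\Spt}{\mathcal{S}_{\mathrm{pts}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\kk}{\mathrm{k}}
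\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Line defects for sextic potentials]{Line defects in the Landau-de Gennes model with sextic potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Zhang on three-dimensional minimizers of the Landau-de Gennes energy with a sextic potential. The theorem says that energy of logarithmic order concentrates on a locally finite, stationary network of segments with quantized density. The proof rests on one inequality: in suitable units, an even integer lies between the limiting energy in a ball and the limiting energy on its boundary. This forces the limit measure to be a cone near each point. No vortex ball construction, Luckhaus grid, rectifiability criterion or structure theorem for varifolds is needed. We also prove the companion result on minimizers of bounded energy.
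\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
In the Landau-de Gennes theory, the local state of a nematic liquid crystal is an element of the space $\Ss_0$ of symmetric traceless $3\times3$ matrices. Defects appear when the elastic constant tends to zero and the bulk potential confines the state to its zero set. For the quartic potential, minimizers of bounded energy were analyzed by Majumdar and Zarnescu \cite{MZ10} and by Nguyen and Zarnescu \cite{NZ13}. Canevari \cite{C17} described the line defects of minimizers with logarithmic energy, and asked what happens for sextic potentials. Wang and Zhang \cite{WZ24} answered this question for the functional
\begin{equation}\label{energy}
E_\va(\Q,\om)=\int_\om e_\va(\Q)\ud x,\qquad e_\va(\Q)=\frac12|\na\Q|^2+\frac1{\va^2}f_b(\Q),
\end{equation}
where $\om\subset\R^3$ and
$$
f_b(\Q)=a_1-\frac{a_2}{2}\tr\Q^2+\frac{a_4}{4}(\tr\Q^2)^2+\frac{a_6}{6}(\tr\Q^2)^3+\frac{a_6'}{6}(\tr\Q^3)^2 .
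$$
The coefficients $\cA=\{a_2,a_4,a_6,a_6'\}$ are positive, and $a_1$ is fixed by $\min f_b=0$. If $r_*>0$ solves $4a_6r_*^4+2a_4r_*^2=a_2$, the zero set of $f_b$ is the biaxial manifold
$$
\cN=\{r_*(\n\otimes\n-\m\otimes\m):\n,\m\in\Ss^2,\ \n\cdot\m=0\}.
$$

\begin{defn}[Local minimizers]
We call $\Q\in H^1_{\rm loc}(\om,\Ss_0)$ a local minimizer of \eqref{energy} if, on each ball $B\subset\subset\om$, it minimizes $E_\va(\cdot,B)$ among maps in $H^1(B,\Ss_0)$ with the same trace. Locally minimizing harmonic maps are defined likewise, with the Dirichlet energy and $\cN$-valued maps.
\end{defn}

Put $\kappa_*=\pi r_*^2/2$ and
$$
\RR(\Q):=\Delta\Q+\frac1{2r_*^2}|\na\Q|^2\Q+\frac3{r_*^4}\tr(\pa_i\Q\,\pa_i\Q\,\Q)\Big(\Q^2-\frac{2r_*^2}{3}\I\Big).
$$
We reprove the following two results, Theorems 1.4 and 1.5 of \cite{WZ24}. The second is the main one. We include the first because the second refers to it. Remark \ref{remstatement} compares our wording with the original.

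\begin{thm}\label{bounded}
Let $\om\subset\R^3$ be a bounded domain, and let $\{\Q_\va\}_{0<\va<1}$ be local minimizers of \eqref{energy} with $E_\va(\Q_\va,\om)\le M$ and $|\Q_\va|\le M$. Then there are $\va_n\to0^+$ and $\Q_0\in H^1(\om,\cN)$ with the following properties.
\begin{enumerate}
\item $\Q_{\va_n}\to\Q_0$ in $H^1_{\rm loc}(\om)$, and $\va_n^{-2}f_b(\Q_{\va_n})\to0$ in $L^1_{\rm loc}(\om)$.
\item $\Q_0$ is a locally minimizing harmonic map, and $\RR(\Q_0)=0$ weakly.
\item $\Q_0$ is smooth outside a locally finite set $\Spt\subset\om$.
\item For each $j\ge0$, $\Q_{\va_n}\to\Q_0$ in $C^j_{\rm loc}(\om\setminus\Spt)$. If $B_r(x_0)\subset\subset\om\setminus\Spt$ and $n$ is large, then
$$
\|D^j\RR(\Q_{\va_n})\|_{L^\infty(B_{r/2}(x_0))}\le C(\cA,M,j)\,\va_n^2\big(r^{-1}+\|\na\Q_0\|_{L^\infty(B_r(x_0))}\big)^{j+4}.
$$
\end{enumerate}
\end{thm}

\begin{thm}\label{main}
Let $\om\subset\R^3$ be a bounded domain, and let $\{\Q_\va\}_{0<\va<1}$ be local minimizers of \eqref{energy} with
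$$
E_\va(\Q_\va,\om)\le M(|\log\va|+1),\qquad|\Q_\va|\le M.
$$
Then there are $\va_n\to0^+$, a measure $\mu_0$ and a closed set $\Sl\subset\ol\om$ such that
$$
\mu_n:=\frac{e_{\va_n}(\Q_{\va_n})}{|\log\va_n|}\ud x\rightharpoonup^*\mu_0\quad\text{in }(C(\ol\om))',
$$
with the following properties.
\begin{enumerate}
\item $\supp\mu_0=\Sl$.
\item $\Sl\cap\om$ is countably $\HH^1$-rectifiable, and $\HH^1(\Sl\cap\om)\le M/\kappa_*$.
\item If $U\subset\subset\om\setminus\Sl$ and $d=\dist(U,\Sl\cup\pa\om)$, then
$$
\limsup_{n\to\infty}E_{\va_n}(\Q_{\va_n},U)\le C(\cA,M)|\om|d^{-2}.
$$
Thus Theorem \ref{bounded} applies locally in $\om\setminus\Sl$, and gives a limit $\Q_0$ and a set $\Spt$ there.
\item The density $\Theta(x)=\lim_{r\to0^+}\mu_0(\ol{B_r(x)})/(2r)$ belongs to $\{\kappa_*,2\kappa_*\}$ for all $x\in\Sl\cap\om$ outside a locally finite set.
\item $\mu_0\llcorner\om=\Theta\HH^1\llcorner(\Sl\cap\om)$, and the associated varifold is stationary. That is, if $\tau$ is a unit tangent to $\Sl$, then $\int\tau_i\tau_j\pa_iX_j\ud\mu_0=0$ for all $X\in C^1_c(\om,\R^3)$.
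\item For each open $K\subset\subset\om$ there are closed segments $L_1,\dots,L_p\subset\Sl$, any two of which share at most an endpoint, such that $\Sl\cap\ol K=\bigcup_iL_i\cap\ol K$. Moreover:
\begin{enumerate}
\item Let $D$ be a flat disc centered at $x$, with $\ol D\subset K$ and $D\cap\Sl=\{x\}$. If $x$ is not an endpoint of any $L_i$, then $\Q_0|_{\pa D}$ has non-trivial free homotopy class.
\item Let $x\in K$ be an endpoint of exactly $q$ segments. Then $q\ne1$. For $q=2$ the segments form the angle $\pi$. For $q=3$ they are coplanar and form angles $2\pi/3$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}\label{remstatement}
We have made four points of the statements in \cite{WZ24} precise.
\begin{enumerate}
\item[(i)] In Theorem \ref{main}(3) we display the dependence on $U$. As in \cite{CFW26a}, the constant bounds the upper limit. In particular $\sup_nE_{\va_n}(\Q_{\va_n},U)<\infty$.
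\item[(ii)] In (6), the closure of an arbitrary open set can meet a single segment in infinitely many pieces, so we keep $\ol K$ on the right-hand side. If $K$ is a finite union of convex sets, then $\Sl\cap\ol K$ is itself a finite union of (possibly degenerate) segments.
\item[(iii)] In (6a), if $\pa D$ meets $\Sl\cup\Spt$, the class is read on a smaller concentric circle that does not.
\item[(iv)] The bound in Theorem \ref{bounded}(4) is written in \cite{WZ24} as $C(\cA,M)\va_n^2r^{-j-2}$. Shrinking the domain by a factor $\lambda$ preserves the hypotheses, multiplies this expression by $\lambda^{-j}$, and multiplies the left-hand side by $\lambda^{-j-2}$. So that constant must be allowed to depend on the ball. In the lemmas from which it is derived, it depends on the ball, on $j$ and on $\Q_0$. Our bound makes this dependence explicit.
\end{enumerate}
\end{rem}

Canevari, Fu and Wang have since treated general vacuum manifolds with finite fundamental group, in all dimensions \cite{CFW26a} and up to the boundary in dimension three \cite{CFW26b}. A parallel theory for $p$-harmonic maps is developed in \cite{BVV24}. These works follow the scheme of \cite{C17}. Our argument is shorter but less general, since it uses the dimension and the group structure of the universal cover of $\cN$. Fu, Wang, Wang and Zhang \cite{FWWZ26} showed that $\Spt$ is in fact empty. We do not use this.

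\subsection{Main steps of the proof}
The earlier proofs of Theorem \ref{main} rely on three groups of tools.
\begin{enumerate}
\item A lower bound of Jerrard-Sandier type \cite{J99,S98}, obtained by growing and merging balls.
\item Lemmas of Luckhaus type \cite{L88}, proved with grids on spheres and again on cylinders, together with liftings of Sobolev maps.
\item A rectifiability theorem of Ambrosio-Soner type \cite{AS97}, and the structure theorem of Allard and Almgren \cite{AA76}.
\end{enumerate}
We use none of them. Apart from textbook analysis and topology, we quote only the theorem of Schoen and Uhlenbeck \cite{SU82}: \emph{a locally minimizing harmonic map from an open subset of $\R^3$ into a closed manifold is smooth outside a locally finite set.} The argument runs as follows.

\begin{enumerate}
\item[Step 1.] We average a map on $\Ss^2$ over discs of one well-chosen radius. The average stays close to $\cN$ outside a \emph{bounded} number of tiny discs (Lemma \ref{approx}). The sharp lower bound then follows by integrating over circles (Lemma \ref{lower}).
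\item[Step 2.] Since $\cN=\Ss^3/Q_8$, two $\cN$-valued maps with the same monodromy differ by a single-valued $\Ss^3$-valued map. This gives one interpolation formula, which serves in every comparison (Lemma \ref{interp}).
\item[Step 3.] Steps 1 and 2 give an even integer $m$ such that, in the limit and after division by $|\log\va|$,
$$
\text{energy of a minimizer in }B_1\ \le\ m\kappa_*\ \le\ \text{its energy on }\pa B_1
$$
(Proposition \ref{key}).
\item[Step 4.] Because $m$ is an integer, the monotone ratio $\mu_0(B_r(x))/r$ is constant for small $r$. Hence $\mu_0$ is a finite sum of weighted radii near every point, and the structure of $\Sl$ can be read off.
\end{enumerate}

Several ingredients are borrowed. Averaging followed by projection goes back to \cite{SU83}. The set where averages leave the target is integrated over scales in \cite{BBM05,VS20}, and our choice of scale resembles the choice of level in Lipschitz truncation \cite{DMS08}. Lower bounds with finitely many holes go back to \cite{BBH94}. The retraction from a generic center is due to Hardt, Kinderlehrer and Lin \cite{HKL86,HL87}. The differential inequality in Lemma \ref{clearing} is Canevari's \cite{C17}. Comparison with a cone is classical for minimal networks (see \cite{M94}), and the passage from constant density ratio to a cone is the usual one for tangent measures (see \cite{L99}). Section \ref{secapriori} condenses the bootstrap of \cite{NZ13,WZ24} and uses Schoen's choice of point \cite{S84}.

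\subsection{Notations}
\begin{itemize}
\item Constants $C,C_0,C_1,\dots$ depend only on $\cA$ and $M$ unless we say otherwise. Repeated spatial indices are summed, and $\PP:\Q=\tr(\PP\Q)$.
\item $B_r(x)$ is an open ball in $\R^3$, and $B_r=B_r(0)$. $D_s(x)$ is an open geodesic disc in $\Ss^2=\pa B_1$. We write $\pa_\rho$ for the radial derivative.
\item On a surface, $\na$ is the tangential gradient and integrals are taken with respect to $\HH^2$. This defines $e_\va$ and $E_\va$ there.
\item Passing from $(\Q,\va)$ to $(\Q(x_0+r\,\cdot),\va/r)$ preserves local minimality. It divides energies on balls by $r$ and leaves energies on spheres unchanged.
\item For $\Sigma\subset\Ss^2$ we put $\Sigma^h=\{\rho\omega:\omega\in\Sigma,\ 1-h<\rho<1\}$.
\item $I_\va(\U)=\inf\{E_\va(\PP,B_1):\PP\in H^1(B_1,\Ss_0),\ \PP|_{\Ss^2}=\U\}$.
\end{itemize}

\section{Preliminaries}

\subsection{Some properties of the potential}
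Let $y=(y_1,y_2)$, where $y_1(\Q)=\tr\Q^2-2r_*^2$ and $y_2(\Q)=\tr\Q^3$. Expanding $f_b$ gives
\begin{equation}\label{fy}
f_b=\Big(b_0+\frac{a_6}6y_1\Big)y_1^2+\frac{a_6'}6y_2^2,\qquad b_0:=\frac{a_4}4+a_6r_*^2 .
\end{equation}
The bracket is at least $a_4/4$, so $|y|^2\le Cf_b$ and $\cN=\{y=0\}$. The gradients in $\Ss_0$ are $Dy_1=2\Q$ and $Dy_2=3\Q^2-|\Q|^2\I$. Since $\tr\Q^4=|\Q|^4/2$,
\begin{equation}\label{gram}
|Dy_1|^2=4(y_1+2r_*^2),\quad Dy_1:Dy_2=6y_2,\quad|Dy_2|^2=\tfrac32(y_1+2r_*^2)^2 .
\end{equation}
On $\cN$ the two gradients are orthogonal and non-zero. Hence $\cN$ is a closed smooth submanifold of $\Ss_0$, and
\begin{equation}\label{nondeg}
C^{-1}\dist^2(\Q,\cN)\le f_b(\Q)\le C\dist^2(\Q,\cN)\qquad\text{for }|\Q|\le M+4r_* .
\end{equation}
Fix $\delta_0\in(0,1/4]$ such that the nearest point projection $\varrho$ onto $\cN$ is smooth on $\{\dist(\cdot,\cN)\le\delta_0\}$. At points of $\cN$, $D\varrho$ is an orthogonal projection. So in the operator norm
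\begin{equation}\label{proj}
\|D\varrho(\Q)\|\le1+C\dist(\Q,\cN).
\end{equation}

\subsection{Loops in the vacuum manifold}
View $\Ss^3$ as the group of unit quaternions and $\R^3$ as the span of $\ii,\jj,\kk$. Let $R_g$ be the rotation $v\mapsto gvg^{-1}$, and put
$$
g\cdot\Q=R_g\Q R_g^{\rm T},\qquad\Q_*=r_*\diag(1,-1,0),\qquad p(g)=g\cdot\Q_* .
$$
The orbit of $\Q_*$ is $\cN$, and its stabilizer is $Q_8=\{\pm1,\pm\ii,\pm\jj,\pm\kk\}$. Thus $p:\Ss^3\to\cN$ is the universal covering.

Let $g$ be a curve in $\Ss^3$ with $g^{-1}g'=\xi\in\R^3$. Then $(R_gv)'=2R_g(\xi\times v)$ for fixed $v$. With $\n=R_g\ii$ and $\m=R_g\jj$, this gives
$$
|p(g)'|^2=8r_*^2(\xi_1^2+\xi_2^2+4\xi_3^2),\qquad|\n'|^2+|\m'|^2=4(\xi_1^2+\xi_2^2+2\xi_3^2).
$$
In particular,
\begin{equation}\label{metric}
|p(g)'|\ge\sqrt8\,r_*|g'|,\qquad|p(g)'|\ge r_*(|\n'|+|\m'|).
\end{equation}

A loop in $\cN$ lifts to a path from some $g$ to $g\zeta$ with $\zeta\in Q_8$. Its free homotopy class corresponds to the conjugacy class of $\zeta$. We define its \emph{weight} as the word length of $\zeta$ in the generators $\pm\ii,\pm\jj$:
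$$
\wt(1)=0,\qquad\wt(\pm\ii)=\wt(\pm\jj)=1,\qquad\wt(\pm\kk)=\wt(-1)=2 .
$$
The weight is subadditive and invariant under conjugation and inversion. Modulo $2$ it is a homomorphism, with kernel $\{\pm1,\pm\kk\}$. (The quantity $\kappa_*\wt$ is the singular energy of \cite{MRS21}, called $\mathcal E^*$ in \cite{WZ24}.) We write $\wt(\V,\pa D)$ for the weight of $\V|_{\pa D}$. For a generator $\zeta$, the loop $\Gamma_\zeta(\theta)=p(e^{\zeta\theta/4})$, $0\le\theta\le2\pi$, represents $\zeta$, and
\begin{equation}\label{model}
\frac12\int_0^{2\pi}|\Gamma_\zeta'|^2\ud\theta=\kappa_* .
\end{equation}

\begin{lem}\label{loops}
Let $D^1,\dots,D^k$ be discs in $\Ss^2$ with disjoint closures, compactly contained in a disc $D$.
\begin{enumerate}
\item If $\V:\ol D\setminus\bigcup_iD^i\to\cN$ is continuous, then $\wt(\V,\pa D)\le\sum_i\wt(\V,\pa D^i)$. If $\V$ is continuous on $\Ss^2\setminus\bigcup_iD^i$, this sum is even.
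\item A smooth loop $\pa D\to\cN$ of weight $k$ has a Lipschitz extension $\ol D\setminus\bigcup_iD^i\to\cN$ which equals one of the $\Gamma_\zeta$ on each $\pa D^i$, as a function of the polar angle.
\item If $\V$ is smooth and $\cN$-valued near $\pa D_t(x)$, then
$$
\frac12\int_{\pa D_t(x)}|\na\V|^2\ud\HH^1\ge\frac{\kappa_*}{t}\wt(\V,\pa D_t(x)).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the perforated disc, $\pa D$ is homotopic to a product of conjugates of the $\pa D^i$. In the perforated sphere, this product is trivial.

(2) Write the class as a product $\zeta_1\cdots\zeta_k$ of generators. If $k=0$, a continuous extension exists by definition. Otherwise the perforated disc retracts onto the circles $\pa D^i$ together with arcs joining them to a base point. Prescribe $\Gamma_{\zeta_i}$ on the circles and $\Q_*$ on the arcs, and compose with the retraction. The loop obtained on $\pa D$ is freely homotopic to the given one, and we insert the homotopy in a collar. Finally, approximate uniformly by a Lipschitz $\Ss_0$-valued map with the same boundary values and apply $\varrho$.

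(3) Let $\ell$ be the length of the loop and $\zeta$ its class. The circle has length at most $2\pi t$, so the left-hand side is at least $\ell^2/(4\pi t)$. We must therefore show $\ell^2\ge2\pi^2r_*^2\wt(\zeta)$. The lifted path has length at least $\pi/2$ if $\zeta\ne1$, and at least $\pi$ if $\zeta=-1$. So the first inequality in \eqref{metric} settles all cases except $\zeta=\pm\kk$. In that case both $\n$ and $\m$ join antipodal points, and the second inequality gives $\ell\ge2\pi r_*$.
\end{proof}

\subsection{Two standard identities}
A bounded local minimizer is a weak, hence smooth, solution of
\begin{equation}\label{EL}
\Delta\Q=\va^{-2}Df_b(\Q).
\end{equation}
Multiplying by $\pa_j\Q$ shows that $e_\va(\Q)\delta_{ij}-\pa_i\Q:\pa_j\Q$ is divergence free. Thus
\begin{equation}\label{stress}
\int\big(e_\va(\Q)\dv X-\pa_iX_j\,\pa_i\Q:\pa_j\Q\big)\ud x=0\qquad\text{for }X\in C_c^1(\om,\R^3).
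\end{equation}
The divergence theorem on $B_r$ with $X=x$ gives the monotonicity formula
\begin{equation}\label{mono}
\frac{\mathrm d}{\mathrm dr}\frac{E_\va(\Q,B_r)}{r}=\frac1r\int_{\pa B_r}|\pa_\rho\Q|^2+\frac2{r^2\va^2}\int_{B_r}f_b(\Q)\ud x\ge0 .
\end{equation}

\section{A priori estimates for solutions with small energy}\label{secapriori}

This section is needed only for Theorem \ref{bounded}(4).

\begin{lem}\label{higher}
Let $\va>0$, and let $\Q$ solve \eqref{EL} in $B_1$ with $|\Q|\le M$, $|\na\Q|\le2$ and $E_\va(\Q,B_1)\le1$. Then for every $j\ge0$,
$$
|D^j\Q|+\va^{-2}|D^j\RR(\Q)|\le C(\cA,M,j)\quad\text{in }B_{1/2}.
$$
\end{lem}

\begin{proof}
Write $y$ for $y\circ\Q$, and put $Y=\va^{-2}y$. By \eqref{fy}, equation \eqref{EL} reads
\begin{equation}\label{QY}
\Delta\Q=(4b_0+a_6y_1)Y_1\Q+a_6'Y_2\big(\Q^2-\tfrac13|\Q|^2\I\big).
\end{equation}
The chain rule and \eqref{gram} give, for $l=1,2$,
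\begin{equation}\label{Yeq}
(\va^2\Delta-b_l)Y_l=F_l+N_l(y)\cdot Y .
\end{equation}
Here $b_1=16b_0r_*^2$, $b_2=2a_6'r_*^4$, $F_1=2|\na\Q|^2$, $F_2=6\tr(\pa_i\Q\,\pa_i\Q\,\Q)$, and $N_l:\R^2\to\R^2$ is a polynomial map with $N_l(0)=0$.

Let $Z$ be $C^0$ or one of the spaces $C^{k,1/2}$. We say that a function is bounded in $Z$ if its norm in $Z(B_t)$ is at most $C(\cA,M,Z,t)$ for each $t<1$. We claim that \emph{if $\na\Q$ is bounded in $Z$, then so is $Y$}. For $\chi\in C_c^\infty(B_t)$,
$$
(\va^2\Delta-b_l)(\chi Y_l)=\chi F_l+2\na\chi\cdot\na y_l+y_l\Delta\chi+N_l(y)\cdot\chi Y .
$$
The inverse of $b_l-\va^2\Delta$ on $\R^3$ is convolution with a positive kernel of integral $1/b_l$. Hence
$$
\|\chi Y\|_Z\le C'+C'\|y\|_{Z(B_t)}\|\chi Y\|_Z,
$$
with $C'$ independent of $\va$ and $\Q$. Now $y$ and $\na y$ are bounded in $Z$, and $\|y\|_{L^2}\le C\va$. By the Arzel\`a-Ascoli theorem, $\|y\|_{Z(B_t)}\to0$ as $\va\to0$, uniformly in $\Q$. For small $\va$ the last term is therefore absorbed. For the remaining $\va$ the claim is trivial, since $Y=\va^{-2}y$.

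If $Y$ and $\Q$ are bounded in $Z$, then so is $\Delta\Q$, by \eqref{QY}. The claim and interior estimates for the Laplacian thus bound $\na\Q$ and $Y$ successively in $C^0,C^{0,1/2},C^{1,1/2},\dots$. It follows that $y=O(\va^2)$ and, by \eqref{Yeq}, that $Y_l=-F_l/b_l+O(\va^2)$, both in every $C^j(B_{1/2})$. Inserting these into \eqref{QY} gives $\RR(\Q)=O(\va^2)$ in $C^j(B_{1/2})$.
\end{proof}

\begin{lem}\label{smallreg}
There is $\eta_1=\eta_1(\cA,M)\in(0,1]$ such that every solution of \eqref{EL} in $B_3$ with $|\Q|\le M$ and $E_\va(\Q,B_3)\le\eta_1$ satisfies the hypotheses of Lemma \ref{higher}.
\end{lem}

\begin{proof}
Let $z$ maximize $(2-|x|)|\na\Q(x)|$ on $\ol{B_2}$. If the maximum is at most $2$, then $|\na\Q|\le2$ in $B_1$, as required. Otherwise $\lambda:=1/|\na\Q(z)|<(2-|z|)/2\le1$. The map $\PP=\Q(z+\lambda\,\cdot)$ then satisfies $|\na\PP(0)|=1$ and $|\na\PP|\le2$ in $B_1$. By \eqref{mono},
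$$
E_{\va/\lambda}(\PP,B_1)\le E_\va(\Q,B_1(z))\le\eta_1 .
$$
Lemma \ref{higher} bounds $D^2\PP$ in $B_{1/2}$, so $|\na\PP|\ge1/2$ on a ball of radius $1/C$. This is impossible if $\eta_1$ is small.
\end{proof}

\section{Lower bound of energy on the sphere}

\subsection{Averaging at a good scale}
For a function $\U$ on $\Ss^2$, let $\U^s(x)$ denote its mean value over $D_s(x)$.

\begin{lem}\label{approx}
Let $0<\delta\le\delta_0$ and $0<\va<1$. Let $\U\in C^\infty(\Ss^2,\Ss_0)$ with $|\U|\le M$, and put $E=E_\va(\U,\Ss^2)$. There are $s\in[\va,\va^{1-\delta}]$ and points $x_1,\dots,x_N\in\Ss^2$ with
$$
N\le\frac{C_0E}{\delta^3|\log\va|},\qquad\dist(\U^s(x_i),\cN)\ge\delta,
$$
such that $\V=\varrho(\U^s)$ is defined and smooth on $G=\Ss^2\setminus\bigcup_i\ol{D_{2s}(x_i)}$, and
\begin{equation}\label{Vest}
\frac12\int_G|\na\V|^2\le(1+C_0\delta)E,\qquad\int_G|\U-\V|^2\le C\va^{3/2}E .
\end{equation}
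\end{lem}

\begin{proof}
Put $\phi=e_\va(\U)^{1/2}$. Then $|\na\U|\le2\phi$, and $\dist(\U,\cN)\le C\va\phi$ by \eqref{nondeg}. Average the inequality
$$
\dist(\U^s(x),\cN)\le|\U^s(x)-\U(z)|+\dist(\U(z),\cN)
$$
over $z\in D_s(x)$. The $L^1$ Poincar\'e inequality gives
$$
\dist(\U^s(x),\cN)\le C_1s\,\phi^s(x)\qquad\text{for }\va\le s\le1 .
$$
Let $\lambda=\delta/(2C_1)$, and let $\nu_s$ be the measure on $\Ss^2$ with density $s^{-1}\phi\,\mathbf 1_{\{s\phi>\lambda\}}$. Splitting $\phi$ at the level $\lambda/s$, we obtain
\begin{equation}\label{bad}
\dist(\U^s(x),\cN)\le\frac\delta2+C\nu_s(D_s(x)).
\end{equation}
By Fubini's theorem,
$$
\int_0^\infty\nu_s(\Ss^2)\frac{\mathrm ds}s=\int_{\Ss^2}\phi\int_{\lambda/\phi}^\infty\frac{\mathrm ds}{s^2}=\frac E\lambda .
$$
The interval $[\va,\va^{1-\delta}]$ has measure $\delta|\log\va|$ with respect to $\mathrm ds/s$. So it contains an $s$ with $\nu_s(\Ss^2)\le E/(\lambda\delta|\log\va|)$, which we now fix.

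Call $x$ bad if $\dist(\U^s(x),\cN)\ge\delta$. By \eqref{bad}, a bad point has $\nu_s(D_s(x))\ge\delta/C$. Choose a maximal family of bad points $x_i$ whose discs $D_s(x_i)$ are disjoint. Its cardinality obeys the stated bound, and by maximality $G$ contains no bad point.

Averaging commutes with rotations and does not increase the $L^2$ norm. Moreover $|\na\U|^2=\sum_k|X_k\U|^2$, where $X_1,X_2,X_3$ generate the rotations about the coordinate axes. Hence $\U^s$ is smooth and $\|\na\U^s\|_{L^2}\le\|\na\U\|_{L^2}$. With \eqref{proj}, this gives the first estimate in \eqref{Vest}. On $G$,
$$
|\U-\V|\le|\U-\U^s|+\dist(\U^s,\cN)\le2|\U-\U^s|+C\va\phi .
$$
The second estimate follows from the standard bound $\|\U-\U^s\|_{L^2}\le Cs\|\na\U\|_{L^2}$, because $s^2\le\va^{3/2}$.
\end{proof}

Set $\eta_0=\min\{1,\delta_0^3/(2C_0)\}$. If $\delta=\delta_0$ and $E\le\eta_0|\log\va|$, then $N=0$ and $\V$ is smooth on all of $\Ss^2$.

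\subsection{The lower bound with finitely many holes}

\begin{lem}\label{lower}
Let $0<\delta<1$, $\va_n\to0^+$, $0<s_n\le\va_n^{1-\delta}$, and let $x_{i,n}\to x_i$ in $\Ss^2$ for $1\le i\le N$. Put $A=\{x_1,\dots,x_N\}$, and fix $h_0\in(0,1/4]$ such that the discs $\ol{D_{2h_0}(a)}$, $a\in A$, are disjoint. Suppose that $\V_n$ is a smooth $\cN$-valued map on $G_n=\Ss^2\setminus\bigcup_i\ol{D_{2s_n}(x_{i,n})}$, and that
$$
m=\sum_{a\in A}\wt(\V_n,\pa D_{h_0}(a))
$$
is the same for all large $n$. Then $m$ is even, and
$$
\liminf_{n\to\infty}\frac1{2|\log\va_n|}\int_{G_n}|\na\V_n|^2\ge(1-\delta)m\kappa_* .
$$
\end{lem}

\begin{proof}
Lemma \ref{loops}(1) shows that $m$ is even. Pass to a subsequence that realizes the lower limit and along which
$$
\beta_{ij}=\lim_{n\to\infty}\frac{\log\dist(x_{i,n},x_{j,n})}{\log\va_n}\in[0,\infty]
$$
exists for all $i,j$. Let $[\alpha,\beta]\subset(0,1-\delta)$ contain no $\beta_{ij}$. For each pair $i,j$, either $\dist(x_{i,n},x_{j,n})/\va_n^\beta\to0$ or $\dist(x_{i,n},x_{j,n})/\va_n^\alpha\to\infty$. The first alternative is an equivalence relation. Let $J$ be a set of representatives.

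For large $n$ and all $t\in[\va_n^\beta,\va_n^\alpha]$, the discs $D_t(x_{i,n})$, $i\in J$, have disjoint closures and lie in $\bigcup_aD_{h_0/2}(a)$. They cover $\Ss^2\setminus G_n$, since $s_n/\va_n^\beta\to0$. Lemma \ref{loops}(1) and (3) give
$$
\sum_{i\in J}\frac12\int_{\pa D_t(x_{i,n})}|\na\V_n|^2\ud\HH^1\ge\frac{m\kappa_*}t .
$$
Integrating in $t$, we find that the annuli swept out by these circles carry Dirichlet energy at least $(\beta-\alpha)m\kappa_*|\log\va_n|$.

On these annuli, the distance to $\{x_{1,n},\dots,x_{N,n}\}$ lies between $\va_n^\beta/2$ and $\va_n^\alpha$. So disjoint closed intervals produce disjoint annuli for large $n$. There are only finitely many $\beta_{ij}$, so we can choose finitely many disjoint intervals as above with total length arbitrarily close to $1-\delta$. Adding their contributions completes the proof.
\end{proof}

\section{Construction of competitors}

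\subsection{An interpolation formula}

\begin{lem}\label{interp}
Let $\Sigma$ be $\Ss^2$ minus finitely many (possibly no) discs with disjoint closures, and let $\sqrt\va\le h\le1/2$. Let $\U\in H^1(\Sigma,\Ss_0)$ with $|\U|\le M$. Let $\V,\W\in H^1(\Sigma,\cN)$ and $g\in H^1(\Sigma,\Ss^3)$ satisfy $\V=g\cdot\W$. Then there is an $H^1$ map $\PP:\Sigma^h\to\Ss_0$ with $\PP(\omega)=\U(\omega)$ and $\PP((1-h)\omega)=\W(\omega)$ for $\omega\in\Sigma$, such that
$$
E_\va(\PP,\Sigma^h)\le Ch\int_\Sigma\Big(|\na\U|^2+|\na\V|^2+|\na\W|^2+\frac{|\U-\V|^2}{\va^{3/2}}\Big)+\frac Ch\int_\Sigma|g-1|^2 .
$$
The constant does not depend on $\Sigma$. If the data are Lipschitz, so is $\PP$.
\end{lem}

\begin{proof}
Use the coordinates $\omega=x/|x|$ and $t=1-|x|\in(0,h)$. The map $\gamma=(1-t/h)g(\omega)+t/h$ takes values in the closed unit ball of $\R^4$. For $|a|<1/2$, let $\Pi_a(z)$ be the point where the ray from $a$ through $z$ meets $\Ss^3$. Then $\Pi_a$ fixes $\Ss^3$, and $|D\Pi_a(z)|\le C/|z-a|$. Since $\int_{|a|<1/2}|z-a|^{-2}\ud a\le C$ for all $z$, Fubini's theorem gives a set of centers $a$ of positive measure for which $\gamma\neq a$ a.e. and
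\begin{equation}\label{HKL}
\int_{\Sigma^h}\frac{|\na\gamma|^2}{|\gamma-a|^2}\ud x\le C\int_{\Sigma^h}|\na\gamma|^2\ud x\le Ch\int_\Sigma|\na g|^2+\frac Ch\int_\Sigma|g-1|^2 .
\end{equation}
Fix such an $a$ and put $\hat g=\Pi_a\circ\gamma$. Approximate $\Pi_a$ by the Lipschitz maps $\min\{1,k|z-a|\}\Pi_a(z)$ and let $k\to\infty$. This shows that $\hat g$ is an $\Ss^3$-valued $H^1$ map whose Dirichlet energy is controlled by \eqref{HKL}, with traces $g$ at $t=0$ and $1$ at $t=h$. If $g$ is Lipschitz, the image of $\gamma$ lies in a compact null set of $\R^4$. We then take $a$ outside this set, so that $\hat g$ is Lipschitz.

Now define
$$
\PP=\hat g\cdot\W+(1-t/\va)_+(\U-\V).
$$
This map has the required traces. The first term lies in $\cN$, so \eqref{nondeg} gives $f_b(\PP)\le C\mathbf 1_{\{t<\va\}}|\U-\V|^2$. Therefore
$$
e_\va(\PP)\le C\big(|\na\hat g|^2+|\na\U|^2+|\na\V|^2+|\na\W|^2+\va^{-2}\mathbf 1_{\{t<\va\}}|\U-\V|^2\big).
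$$
Differentiating $\V=g\cdot\W$ and using \eqref{metric} gives $|\na g|\le C(|\na\V|+|\na\W|)$. The estimate now follows by integration, because $\va^{-1}\le h\va^{-3/2}$.
\end{proof}

\begin{cor}\label{sqrt}
Let $\va\le1/8$ and $\U\in C^\infty(\Ss^2,\Ss_0)$ with $|\U|\le M$. If $E=E_\va(\U,\Ss^2)\le\eta_0|\log\va|$, then $I_\va(\U)\le C(4+E)^{1/2}$.
\end{cor}

\begin{proof}
Lemma \ref{approx} gives a smooth $\V:\Ss^2\to\cN$. As $\Ss^2$ is simply connected, $\V=g\cdot\Q_*$ for a smooth $g$. Apply Lemma \ref{interp} with $\W=\Q_*$ and $h=(4+E)^{-1/2}\in[\sqrt\va,1/2]$, and extend $\PP$ by $\Q_*$ to $B_{1-h}$. By \eqref{Vest}, its energy is at most $C(hE+1/h)$.
\end{proof}

\subsection{Comparison with a cone}
If $\U\in H^1(\pa B_r,\Ss_0)$, its homogeneous extension satisfies
\begin{equation}\label{cone}
E_\va\big(\U(rx/|x|),B_r\big)\le rE_\va(\U,\pa B_r).
\end{equation}
The next proposition says that, to leading order, the right-hand side can be rounded down to an even multiple of $\kappa_*|\log\va|$ when $r=1$.

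\begin{prop}\label{key}
Let $\va_n\to0^+$ and $\U_n\in C^\infty(\Ss^2,\Ss_0)$ with $|\U_n|\le M$. Suppose that $\Lambda:=\liminf_nE_{\va_n}(\U_n,\Ss^2)/|\log\va_n|$ is finite. Then there is an even integer $m\ge0$ such that
\begin{equation}\label{keyineq}
\liminf_{n\to\infty}\frac{I_{\va_n}(\U_n)}{|\log\va_n|}\le m\kappa_*\le\Lambda .
\end{equation}
Suppose in addition that $\U_n$ converges, locally uniformly outside a finite set $A_0$, to an $\cN$-valued map $\U_0$. Then $m$ can be taken to be the sum of the weights of $\U_0$ on small circles around the points of $A_0$.
\end{prop}

\begin{proof}
\noindent\textbf{\underline{Step 1.} The integer $m$.}
Passing to a subsequence can only increase the left-hand side of \eqref{keyineq}. So we may assume that $\Lambda$ is a limit, and extract further subsequences freely. Choose $\delta\in(0,\delta_0]$ so small that the interval $(\Lambda,\frac{1+C_0\delta}{1-\delta}\Lambda]$ contains no integer multiple of $\kappa_*$. Lemma \ref{approx} gives $s_n$, $\V_n$ and boundedly many points $x_{i,n}$. Along a subsequence the hypotheses of Lemma \ref{lower} hold, and we take $A,h_0,m$ from that lemma. Then $m$ is even and $(1-\delta)m\kappa_*\le(1+C_0\delta)\Lambda$. By the choice of $\delta$, $m\kappa_*\le\Lambda$.

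Under the additional hypothesis, $\U_n^{s_n}\to\U_0$ locally uniformly outside $A_0$. Hence $A\subset A_0$, and $\V_n\to\U_0$ uniformly on each small circle around a point of $A_0$. The two maps have the same weight on such a circle for large $n$. This weight is zero if the center is not in $A$. So $m$ has the asserted value.

\smallskip
\noindent\textbf{\underline{Step 2.} A model map with $m$ vortices.}
Fix $h\in(0,h_0)$ and put $\Sigma=\Ss^2\setminus\bigcup_{a\in A}D_h(a)$. For large $n$, $\V_n$ is smooth on $\Sigma$, and its weights on the circles $\pa D_h(a)$ add up to $m$. Lift it to a map $\tilde\V_n$ from the universal cover of $\Sigma$ to $\Ss^3$. Each deck transformation multiplies $\tilde\V_n$ on the right by an element of $Q_8$. The deck group is finitely generated and $Q_8$ is finite. So, along a subsequence, these elements do not depend on $n$.

Let $\W=\V_{n_0}|_\Sigma$, where $n_0$ is the first index of this subsequence. The map $g_n=\tilde\V_n\tilde\V_{n_0}^{-1}$ is invariant under the deck group. It therefore defines a smooth map $g_n:\Sigma\to\Ss^3$, and $\V_n=g_n\cdot\W$.

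By Lemma \ref{loops}(2), $\W$ extends to a Lipschitz $\cN$-valued map on $\Ss^2$ minus $m$ discs, equal to some $\Gamma_\zeta$ on the boundary of each. Fill each of these discs with $\min\{1,t/\va_n\}\Gamma_\zeta(\theta)$, in geodesic polar coordinates $(t,\theta)$. For large $n$ this gives a Lipschitz map $\W_n$ on $\Ss^2$, equal to $\W$ on $\Sigma$. Since $\W$ does not depend on $n$, \eqref{model} yields
\begin{equation}\label{Wn}
E_{\va_n}(\W_n,\Ss^2)\le m\kappa_*|\log\va_n|+O(1)\qquad\text{as }n\to\infty .
\end{equation}

\smallskip
\noindent\textbf{\underline{Step 3.} Gluing.}
Write $T_n=(\Lambda+1)|\log\va_n|$. Lemma \ref{interp} gives a Lipschitz map $\PP_n$ on $\Sigma^h$ joining $\U_n$ to $\W$. The terms containing $\na\W$ and $g_n-1$ stay bounded as $n\to\infty$. So \eqref{Vest} gives $E_{\va_n}(\PP_n,\Sigma^h)\le ChT_n$ for large $n$. By Fubini's theorem there is $t_n\in(h,2h)$ such that $\PP_n$ has total energy at most $CT_n$ on the surfaces $(\pa D_{t_n}(a))^h$, $a\in A$.

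On the boundary of each cell $(D_{t_n}(a))^h$, prescribe $\U_n$ on the outer face, $\W_n(x/|x|)$ on the inner face and $\PP_n$ on the side. These data are Lipschitz and agree along the edges. By \eqref{Wn} and Step 1, their total energy is at most $CT_n$. Each cell is bilipschitz equivalent to $B_h$ with an absolute constant. By \eqref{cone}, we can redefine $\PP_n$ in the cells, with these boundary values and with total energy at most $ChT_n$.

Finally put $\PP_n=\W_n(x/|x|)$ in $B_{1-h}$. Then $\PP_n\in H^1(B_1,\Ss_0)$ has trace $\U_n$. By \eqref{cone} and \eqref{Wn},
$$
\liminf_{n\to\infty}\frac{I_{\va_n}(\U_n)}{|\log\va_n|}\le m\kappa_*+Ch(\Lambda+1).
$$
This holds along a subsequence depending on $h$, and hence for the original sequence. Neither $m$ nor $C$ depends on $h$, so we conclude by letting $h\to0^+$.
\end{proof}

\section{Minimizers with bounded energy}

\begin{proof}[Proof of Theorem \ref{bounded}]
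Choose $\va_n\to0^+$ such that $\Q_n:=\Q_{\va_n}$ converges to some $\Q_0$ weakly in $H^1(\om)$ and a.e. Since $\int_\om f_b(\Q_n)\ud x\le M\va_n^2$, the limit takes values in $\cN$.

\smallskip
\noindent\textbf{\underline{Step 1.} Minimality and strong convergence.}
Let $B\subset\subset\om$ be a ball, and let $\PP\in H^1(\om,\cN)$ agree with $\Q_0$ outside $B$. By Fatou's lemma, a subsequence has bounded energy on the boundary of some slightly larger concentric ball. Rescale this ball to $B_1$, and put $\U_n=\Q_n|_{\Ss^2}$ and $\W=\Q_0|_{\Ss^2}$. By compactness of the trace, $\U_n\to\W$ in $L^2(\Ss^2)$.

For large $n$, Lemma \ref{approx} gives smooth maps $\V_n:\Ss^2\to\cN$, bounded in $H^1$, with $\V_n\to\W$ in $L^2$. Their lifts $\tilde\V_n:\Ss^2\to\Ss^3$ are bounded in $H^1$ by \eqref{metric}. A subsequence converges in $L^2$ to some $\tilde\W\in H^1(\Ss^2,\Ss^3)$, and $p(\tilde\W)=\W$. Thus $\V_n=g_n\cdot\W$, where $g_n=\tilde\V_n\tilde\W^{-1}\to1$ in $L^2$.

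Compare $\Q_n$ with the map given by Lemma \ref{interp} in $B_1\setminus B_{1-h}$ and by $\PP(x/(1-h))$ in $B_{1-h}$. Letting $n\to\infty$ and then $h\to0^+$, we obtain
$$
\frac12\int_{B_1}|\na\Q_0|^2\ud x\le\liminf_{n\to\infty}\frac12\int_{B_1}|\na\Q_n|^2\ud x\le\limsup_{n\to\infty}E_{\va_n}(\Q_n,B_1)\le\frac12\int_{B_1}|\na\PP|^2\ud x .
$$
Hence $\Q_0$ is minimizing in $B$. Taking $\PP=\Q_0$ gives the convergences in (1) on $B$, along a subsequence. The argument applies to every subsequence of $\Q_n$, so (1) holds for the whole sequence.

A minimizing harmonic map satisfies $\Delta\Q_0=\mathrm{II}(\pa_i\Q_0,\pa_i\Q_0)$ weakly, where $\mathrm{II}$ is the second fundamental form of $\cN$. Since $Dy_1\perp Dy_2$ on $\cN=\{y=0\}$,
$$
\mathrm{II}(\mathbf X,\mathbf X)=-\sum_{l=1}^2\frac{D^2y_l(\mathbf X,\mathbf X)}{|Dy_l|^2}Dy_l .
$$
By \eqref{gram}, the equation is $\RR(\Q_0)=0$. This proves (2), and (3) is the theorem of Schoen and Uhlenbeck.

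\smallskip
\noindent\textbf{\underline{Step 2.} Smooth convergence.}
Let $B_r(x_0)\subset\subset\om\setminus\Spt$, and put $\rho=c\,(r^{-1}+\|\na\Q_0\|_{L^\infty(B_r(x_0))})^{-1}$. If $c=c(\cA,M)\le1/6$ is small, then
$$
\int_{B_{3\rho}(x)}|\na\Q_0|^2\ud z\le\eta_1\rho\qquad\text{for all }x\in B_{r/2}(x_0).
$$
By (1), $e_{\va_n}(\Q_n)\to\frac12|\na\Q_0|^2$ in $L^1(B_r(x_0))$. So for large $n$, Lemmas \ref{smallreg} and \ref{higher} apply to $\Q_n(x+\rho\,\cdot)$ for all these $x$. Scaling back,
$$
\rho^j|D^j\Q_n|+\va_n^{-2}\rho^{j+4}|D^j\RR(\Q_n)|\le C(\cA,M,j)\quad\text{in }B_{r/2}(x_0).
$$
This and the Arzel\`a-Ascoli theorem give (4).
\end{proof}

\section{Minimizers with logarithmic energy}

We now assume the hypotheses of Theorem \ref{main}. Choose $\va_n\to0^+$ such that $\mu_n\rightharpoonup^*\mu_0$, and put $\Q_n=\Q_{\va_n}$ and $\Sl=\supp\mu_0$. Then (1) holds, and $\mu_0(\ol\om)\le M$.

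\subsection{Energy bound away from the line defect}

\begin{lem}\label{clearing}
If $B_{2r}(x)\subset\subset\om$, $\va\le r/8$ and $E_\va(\Q_\va,B_{2r}(x))\le\frac12\eta_0r\log(r/\va)$, then $E_\va(\Q_\va,B_r(x))\le Cr$.
\end{lem}

\begin{proof}
By scaling, let $x=0$ and $r=1$. Put $\psi(t)=E_\va(\Q_\va,B_t)$. The set $T$ of $t\in(1,2)$ with $\psi'(t)\le\eta_0|\log\va|$ has measure at least $1/2$. Since $E_\va(\Q_\va,\pa B_t)\le\psi'(t)$, minimality and Corollary \ref{sqrt} give $\psi^2\le C_2(4+\psi')$ on $T$. If $\psi(1)^2\le8C_2$, we are done. Otherwise $\psi'\ge\psi^2/(2C_2)$ on $T$, and so
\[
\frac1{\psi(1)}\ge\int_1^2\frac{\psi'}{\psi^2}\ud t\ge\frac1{4C_2}.\qedhere
\]
\end{proof}

Let $U$ and $d$ be as in Theorem \ref{main}(3). Cover $U$ by at most $C|\om|d^{-3}$ balls $B_{d/4}(x)$ with $x\in U$. Since $\mu_0(\ol{B_{d/2}(x)})=0$, Lemma \ref{clearing} applies to each of them for large $n$. This proves (3).

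By Theorem \ref{bounded} and a diagonal argument, we may assume from now on that $\Q_n\to\Q_0$ locally uniformly in $\om\setminus(\Sl\cup\Spt)$. The set $\Spt$ is locally finite in $\om\setminus\Sl$, and hence countable.

\subsection{Local structure of the limit measure}
By \eqref{mono}, $\mu_0(B_r(x))/r$ is non-decreasing along the radii $r<\dist(x,\pa\om)$ with $\mu_0(\pa B_r(x))=0$. By left continuity, it is non-decreasing on the whole interval. So $\Theta(x)$ exists for every $x\in\om$, and it may be computed with open or closed balls.

\begin{lem}\label{constant}
For every $x\in\om$ we have $\Theta(x)\in\kappa_*\Z$. Moreover, there is $r_x\in(0,\dist(x,\pa\om))$ such that $\mu_0(B_r(x))=2\Theta(x)r$ for $0<r\le r_x$.
\end{lem}

\begin{proof}
Let $B_R(x)\subset\subset\om$, and put $\Lambda(r)=\liminf_nE_{\va_n}(\Q_n,\pa B_r(x))/|\log\va_n|$. By Fatou's lemma, $\int_0^R\Lambda(r)\ud r\le\mu_0(\ol{B_R(x)})$. So $\Lambda(r)\le\mu_0(\ol{B_R(x)})/R$ for a set of $r\in(0,R)$ of positive measure. For such an $r$, apply Proposition \ref{key} to $\U_n=\Q_n(x+r\,\cdot)|_{\Ss^2}$ with parameters $\va_n/r$. By minimality, $I_{\va_n/r}(\U_n)=E_{\va_n}(\Q_n,B_r(x))/r$. We obtain an even integer $m$ with
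\begin{equation}\label{squeeze}
2\Theta(x)\le\frac{\mu_0(B_r(x))}r\le m\kappa_*\le\frac{\mu_0(\ol{B_R(x)})}R .
\end{equation}
As $R\to0^+$, the right-hand side tends to $2\Theta(x)$. Hence $2\Theta(x)\in2\kappa_*\Z$. Now take $R$ so small that the right-hand side is less than $2\Theta(x)+2\kappa_*$. Then $m\kappa_*=2\Theta(x)$, so the first inequality is an equality. By monotonicity, it remains an equality for all smaller radii.
\end{proof}

In particular, $\Theta\ge\kappa_*$ everywhere on $\Sl\cap\om$.

\begin{lem}\label{star}
For every $x\in\om$ there are distinct unit vectors $\vv_1,\dots,\vv_q$, with $q\ge0$, and numbers $\theta_j\ge\kappa_*$ such that
$$
\mu_0\llcorner B_{r_x}(x)=\sum_{j=1}^q\theta_j\HH^1\llcorner\{x+t\vv_j:0\le t<r_x\},\qquad\sum_{j=1}^q\theta_j\vv_j=0 .
$$
\end{lem}

\begin{proof}
Translate the point to the origin, and write $B=B_{r_x}$. By Lemma \ref{constant}, $\mu_0$ charges neither the origin nor the spheres $\pa B_t$ with $t<r_x$. Hence $\mu_n(B_t)/t-\mu_n(B_s)/s\to0$ for $0<s<t<r_x$. Integrating \eqref{mono} from $s$ to $t$, we deduce that
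\begin{equation}\label{vanish}
\frac{|\pa_\rho\Q_n|^2+\va_n^{-2}f_b(\Q_n)}{|\log\va_n|}\to0\quad\text{in }L^1_{\rm loc}(B\setminus\{0\}).
\end{equation}
By the Cauchy-Schwarz inequality, the same holds for $|\pa_\rho\Q_n||\na\Q_n|/|\log\va_n|$.

Take $X(z)=\varphi(z)z$ in \eqref{stress}, with $\varphi\in C_c^1(B\setminus\{0\})$. This gives
$$
\int(\varphi+|z|\pa_\rho\varphi)\,e_{\va_n}(\Q_n)\ud z=\int\big(|z|\,\pa_i\varphi\,\pa_i\Q_n:\pa_\rho\Q_n-2\varphi\,\va_n^{-2}f_b(\Q_n)\big)\ud z .
$$
Divide by $|\log\va_n|$ and use \eqref{vanish}. We get $\int\pa_\rho(|z|\varphi)\ud\mu_0=0$ for all such $\varphi$. So, in polar coordinates on $B$, $\mu_0=\mathrm d\rho\otimes\sigma$ for a finite measure $\sigma$ on $\Ss^2$.

Let $\vv\in\Ss^2$ and $0<\rho<r_x$. For small $t$,
$$
2t\,\sigma(\{\vv\})\le\mu_0(B_t(\rho\vv))\le2t\,\sigma(D_{2t/\rho}(\vv)),
$$
and therefore $\Theta(\rho\vv)=\sigma(\{\vv\})$. If $\vv\in\supp\sigma$, then $\rho\vv\in\Sl$, and so $\sigma(\{\vv\})\ge\kappa_*$. Thus $\sigma$ is a finite sum $\sum_j\theta_j\delta_{\vv_j}$ with $\theta_j\ge\kappa_*$.

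Finally take $X(z)=\psi(|z|)a$ in \eqref{stress}, where $a\in\R^3$ and $\psi\in C_c^1([0,r_x))$ equals $1$ near $0$. The second term of the integrand is at most $|a||\psi'||\pa_\rho\Q_n||\na\Q_n|$ in absolute value. In the limit,
\[
0=\int\psi'(|z|)\frac{a\cdot z}{|z|}\ud\mu_0=-a\cdot\sum_j\theta_j\vv_j .\qedhere
\]
\end{proof}

Call $x$ \emph{regular} if $q=2$ in Lemma \ref{star}. In this case $\vv_2=-\vv_1$. Each point $x+t\vv_j$ with $0<t<r_x$ is regular and has density $\theta_j$. So the non-regular points of $\Sl$ form a locally finite subset of $\om$.

\begin{lem}\label{meridian}
Let $x$ be regular. Let $D$ be a flat disc centered at $x$ with $\ol D\subset\om$, $\ol D\cap\Sl=\{x\}$ and $\pa D\cap\Spt=\emptyset$. Then $\Theta(x)=\kappa_*\wt(\Q_0,\pa D)$.
\end{lem}

\begin{proof}
The disc is transversal to the segment through $x$. By shrinking $\pa D$ inside $\ol D$, we see that it is homotopic in $\om\setminus\Sl$, up to orientation, to every circle in $B_{r_x}(x)$ that winds once around this segment. A homotopy has a compact two-dimensional domain, so it can be perturbed to avoid the locally finite set $\Spt$. Thus $\Q_0$ has weight $\wt(\Q_0,\pa D)$ on all such circles that avoid $\Spt$.

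Take $R<r_x$ in \eqref{squeeze}, so that $m\kappa_*=2\Theta(x)$. Since $\Spt$ is countable, we can choose $r$ there with $\pa B_r(x)\cap\Spt=\emptyset$. Then $\Q_n\to\Q_0$ locally uniformly on $\pa B_r(x)\setminus\{x\pm r\vv_1\}$. By the last part of Proposition \ref{key}, we may take $m=2\wt(\Q_0,\pa D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Properties (1) and (3) were proved above.

By Lemma \ref{star}, $\Sl\cap\om$ is locally a finite union of segments, and $\mu_0\llcorner\om=\Theta\HH^1\llcorner(\Sl\cap\om)$ with $\Theta\ge\kappa_*$. Since $\mu_0(\om)\le M$, this gives (2).

For (5), a partition of unity reduces the claim to $X\in C_c^1(B_{r_x}(x),\R^3)$. Integrating along the radii, we find
$$
\int\tau_i\tau_j\pa_iX_j\ud\mu_0=-X(x)\cdot\sum_{j=1}^q\theta_j\vv_j=0 .
$$

At a regular point, discs as in Lemma \ref{meridian} exist because $\Spt$ is countable. Since $\Theta(x)>0$, that lemma shows that the weight is $1$ or $2$. This proves (4).

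For (6), cover $\ol K$ by finitely many balls $B_{r_x/2}(x)$, and take their closed radii in the directions $\vv_j$. After subdividing them and discarding repetitions, we obtain $L_1,\dots,L_p$. A point of $\Sl\cap K$ that is not an endpoint is regular. The weight around it is non-zero, which is (6a).

If $x\in K$ is an endpoint of exactly $q\geq1$ segments, their directions are the vectors $\vv_j$ of Lemma \ref{star}. The relation $\sum_j\theta_j\vv_j=0$ excludes $q=1$, and gives $\vv_2=-\vv_1$ for $q=2$. Let $q=3$. By (4), each $\theta_j$ is $\kappa_*$ or $2\kappa_*$. By Lemma \ref{constant},
$$
\theta_1+\theta_2+\theta_3=2\Theta(x)\in2\kappa_*\Z .
$$
Up to order, $(\theta_1,\theta_2,\theta_3)$ is therefore $\kappa_*(1,1,2)$ or $\kappa_*(2,2,2)$. In the first case $|\vv_1+\vv_2|=2$, which contradicts $\vv_1\ne\vv_2$. In the second case $\vv_1+\vv_2+\vv_3=0$, so the three segments are coplanar and form angles $2\pi/3$. This proves (6b).
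\end{proof}

\end{document}
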